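\documentclass[11pt, letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,times}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\polylog}{polylog}

\title{A Short Proof of Truly Subcubic Min-Plus Product\\ for Blocks of Low Approximate Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Min-Plus product is the matrix operation behind All-Pairs Shortest Paths. Vassilevska Williams and Xu (SODA'20) showed how to compute it in
$\tilde O(n^{3-\delta/\lfloor (d+1)/2\rfloor}+W^{1/4}n^{(9+\omega)/4})$
time when one integer matrix is arbitrary and each $n^\delta\times n^\delta$ block of the other is entrywise within $W$ of a matrix of constant rank $d$.

We give a short proof of their theorem. For each output entry, take the best sum in a random sample. Few sums are much smaller than this one, and halfspace queries list them. Sums that are only slightly smaller are detected by sorting and one product of polynomial matrices. The same argument lowers the second term of the running time to $W^{1/3}n^{(6+\omega)/3}$. It can be made deterministic, and the low-rank matrices need not be given.
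\end{abstract}

\section{Introduction}

All-Pairs Shortest Paths (APSP) is closely tied to the \emph{Min-Plus product} $C=A\star B$ of two $n\times n$ matrices, whose entries are $C_{i,j}=\min_k(A_{i,k}+B_{k,j})$. A truly subcubic algorithm for general inputs appeared only recently~\cite{AV26}. Its exponent, and those of the subsequent algorithms~\cite{SY26,EZ26}, are above $2.99$, so structure in the input is still the way to obtain large savings.

Alon, Galil and Margalit~\cite{AGM97} obtained such savings for small entries, Chan~\cite{Chan10} for geometrically defined entries, and Bringmann, Grandoni, Saha and Vassilevska Williams~\cite{BGSV16} for matrices whose adjacent entries are close. Vassilevska Williams and Xu~\cite{VX20} brought these lines together by allowing one matrix to have blocks of low rank up to additive noise. They applied their theorem to geometric APSP, batch range mode and Maximum Subarray.

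Gu, Polak, Vassilevska Williams and Xu~\cite{GPVX21} adapted that proof to monotone matrices and kept its framework. Faster algorithms for monotone matrices followed~\cite{CDXZ22,JPSX26}. These rely on long runs of nearly equal entries, which a block of low rank need not have. We know of no earlier proof of the full theorem of~\cite{VX20} other than the original one. The purpose of this paper is to give a simpler one.

\subsection{Our results}

\begin{definition}[\cite{VX20}]
An integer matrix $M$ has \emph{$W$-approximate rank} at most $d$ if some integer matrix $X$ of rank at most $d$ satisfies $|M-X|_\infty\le W$.
\end{definition}

\begin{theorem}\label{thm:main}
Fix $\delta\in(0,1]$ and an integer $d\ge1$, and let $W\ge 0$ be an integer. Let $A,B$ be $n\times n$ matrices of $\polylog n$ bit integers. Suppose that, in the partition of $B$ into $n^\delta\times n^\delta$ blocks, every block has $W$-approximate rank at most $d$. Then $A\star B$ can be computed in time
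\[
\tilde O\left(n^{3-\delta/\lfloor (d+1)/2\rfloor}+W^{1/3}n^{(6+\omega)/3}\right).
\]
\end{theorem}

The main theorem of~\cite{VX20}, Theorem 1.1 there, is the same statement with second term $W^{1/4}n^{(9+\omega)/4}$. With $\eta=W/n^{3-\omega}$, their term is $\eta^{1/4}n^3$ and ours is $\eta^{1/3}n^3$. So Theorem~\ref{thm:main} implies theirs when $\eta\le1$, and the naive algorithm meets both bounds when $\eta>1$. Their applications use the theorem as a black box and carry over unchanged.

The algorithm in the body of the paper is always correct, and we bound its expected time. Appendix~\ref{app:det} derandomizes it. The proof in~\cite{VX20} assumes that factorizations of the low-rank matrices can be found, and Appendix~\ref{app:factor} shows how to find suitable ones.

\paragraph{The original proof.}
The algorithm of~\cite{VX20} first approximates $C$ by binary search over halfspace emptiness queries. It then runs many rounds, each of which shifts $A$ and $B$ by a random column and discards the large entries of the shifted $A$. Every round needs the product of a bounded matrix with an arbitrary one. This is a separate theorem, proved by sorting entries into buckets and treating narrow and wide buckets by different families of matrix products. Finally, triples are classified as strongly relevant, weakly relevant and uncovered, and a second geometric pass recovers what the rounds missed.

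\paragraph{Our proof.}
We sample a few indices $h$ and let $U_{i,j}$ be the smallest sampled sum $A_{i,h}+B_{h,j}$. By symmetry, few sums are smaller than $U_{i,j}$. If $C_{i,j}<U_{i,j}-2W$, the improvement is visible through the noise, and a halfspace query finds it. Otherwise $C_{i,j}=A_{i,h}+B_{h,j}-c$ for a sampled $h$ and some $0\le c\le2W$. Each of these candidate values is a function of $i$ plus a function of $j$. Lemma~\ref{lem:count} tests all such candidates at once, and uses no structure of $A$ or $B$.

Thus we need no approximation phase, no rounds, no bucketed product and no notion of covered triples. There is one pass of halfspace queries and one matrix product. We use the same two outside tools as~\cite{VX20}, halfspace reporting and fast matrix multiplication, together with Chebyshev's estimate for the number of primes.

\paragraph{Where the ideas come from.}
The encoding of a low-rank block by points and halfspaces is taken from~\cite{VX20}, which follows Chan~\cite{Chan10}. The sampling bound is the simplest case of the Clarkson--Shor technique~\cite{CS89}. Chan, Vassilevska Williams and Xu used such sampling for Min-Plus products~\cite{CVX22}, and combined pivots with Fredman's trick~\cite{Fre76} and equality products~\cite{CVX23}. Counting modulo a prime and subtracting the false positives is the method of Chi, Duan, Xie and Zhang~\cite{CDXZ22}, who find the false positives through monotonicity. Kasliwal, Polak and Sharma~\cite{KPS25} use it for 3SUM with preprocessing. Candidate values of our form are what Fischer~\cite{Fis26} calls low \emph{select-plus rank}; building on~\cite{AFJVX25}, he handles them with additive combinatorics. Our contribution is the split at $U_{i,j}-2W$, and the observation that for these candidates Fredman's trick lists the false positives by sorting alone.

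\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $|M|_\infty$ for the largest absolute value of an entry of $M$. The notation $\tilde O$ hides $\polylog n$ factors. All input numbers are integers or rationals with $\polylog n$ bits, so arithmetic on them takes $\tilde O(1)$ time. We set $\Delta=n^\delta$ and $\kappa=\lfloor(d+1)/2\rfloor$. There are $O((n/\Delta)^2)$ blocks, each of the form $K\times J$ for intervals $K,J\subseteq[n]$ of size $O(\Delta)$.

Let $\omega\ge2$ be the matrix multiplication exponent. As in~\cite{VX20}, we suppress the $n^{o(1)}$ factor in its definition. With fast polynomial multiplication, two $n\times n$ matrices of monomials $z^a$ can be multiplied over $\mathbb Z[z]/(z^p-1)$ in $\tilde O(pn^\omega)$ time, for any integer $1\le p\le n^{O(1)}$.

For an integer $1\le P\le n^{O(1)}$, the interval $[P,2P]$ contains $\Omega(P/\log(2P))$ primes, which a sieve finds in $\tilde O(P)$ time. A nonzero integer with $\polylog n$ bits has at most $\polylog n$ prime factors. Hence a random prime from $[P,2P]$ divides it with probability $\tilde O(1/P)$.

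\begin{theorem}[\cite{Mat92}; see~\cite{CT15} for $D\le 3$]\label{thm:geo}
Fix $D\ge2$. Any $m$ points in $\mathbb R^D$ can be preprocessed deterministically in $\tilde O(m)$ time so that the points in a given closed halfspace can be listed in $\tilde O(m^{1-1/\lfloor D/2\rfloor}+t)$ time, where $t$ is their number.
\end{theorem}

To test whether a halfspace is empty, we stop the query once it exceeds the time bound for $t=0$.

\section{Counting Sums that Equal Additive Targets}

\begin{lemma}\label{lem:count}
Let $A,B$ be any $n\times n$ integer matrices, and suppose we are given $r=O(n)$ pairs of vectors $(u,v)\in\mathbb Z^n\times\mathbb Z^n$. In expected time $\tilde O(\sqrt r\,n^{(3+\omega)/2})$ we can count, for every given pair $(u,v)$ and all $i,j\in[n]$, the indices $k$ with $A_{i,k}+B_{k,j}=u_i+v_j$.
\end{lemma}

\begin{proof}
Rewrite the equation as
\begin{equation}\label{eq:fredman}
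A_{i,k}-u_i=v_j-B_{k,j}.
\end{equation}
Pick a random prime $p\in[P,2P]$, and multiply the matrices $(z^{A_{i,k}\bmod p})$ and $(z^{B_{k,j}\bmod p})$ over $\mathbb Z[z]/(z^p-1)$. In entry $(i,j)$ of the product, the coefficient of $z^{(u_i+v_j)\bmod p}$ counts the $k$ for which \eqref{eq:fredman} holds modulo $p$. Copy it into a counter for $(u,v,i,j)$. We must subtract the \emph{false positives}, the tuples $(u,v,i,k,j)$ for which the two sides of \eqref{eq:fredman} are congruent but unequal. Their expected number is $\tilde O(rn^3/P)$.

To list them, fix $(u,v)$ and $k$, and sort the $n$ numbers $v_j-B_{k,j}$ by residue modulo $p$, breaking ties by value. For each $i$, the numbers congruent to $A_{i,k}-u_i$ form an interval of this list, and those equal to it form a subinterval. Find both by binary search, and decrement the counter for each $j$ in their difference.

The expected time is $\tilde O(Pn^\omega+rn^2+rn^3/P)$. Take $P=\lceil\sqrt r\,n^{(3-\omega)/2}\rceil$, and note that $rn^2=O(\sqrt r\,n^{5/2})$.
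\end{proof}

\section{Main Algorithm}

We prove the following version of Theorem~\ref{thm:main}, in which the sample size $s$ is a parameter.

\begin{theorem}\label{thm:param}
Let $A,B$ be $n\times n$ integer matrices, and let $s,W\ge1$ be integers with $sW=O(n)$. Suppose we are given a matrix $R$ with $|B-R|_\infty\le W$ and, separately for each block $K\times J$, vectors $x_k,y_j\in\mathbb Q^d$ such that $R_{k,j}=x_k^Ty_j$ on that block. Then $C=A\star B$ can be computed in expected time
\[
\tilde O\left(n^{3-\delta/\kappa}+n^3/s+\sqrt{sW}\,n^{(3+\omega)/2}\right).
\]
\end{theorem}

To deduce Theorem~\ref{thm:main}, first obtain $R$ from Lemma~\ref{lem:factor} if it is not given; this replaces $W$ by $8^dW$. If $W>n^{3-\omega}$, use the naive algorithm. If $1\le W\le n^{3-\omega}$, set $s=\lceil(n^{3-\omega}/W)^{1/3}\rceil$. Then $sW\le2n$, and the last two terms are $O(W^{1/3}n^{(6+\omega)/3})$. The case $W=0$ is handled at the end of Section~\ref{sec:far}.

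The algorithm maintains a matrix $\hat C$. To \emph{update} an entry with a value means to replace it by the smaller of the two.

\subsection{Phase 1: Sample the Pivots}

Draw $s$ \emph{pivots} from $[n]$ uniformly and independently, and call their set $H$. Compute
\[
U_{i,j}=\min_{h\in H}(A_{i,h}+B_{h,j})
\]
for all $i,j$, and set $\hat C=U$. This takes $\tilde O(sn^2)=\tilde O(\sqrt s\,n^{5/2})$ time.

Call a triple $(i,k,j)$ \emph{improving} if $A_{i,k}+B_{k,j}<U_{i,j}$. The expected number of improving triples is at most $n^3/(s+1)$. Indeed, fix $i,j$ and draw $k$ as one more uniform sample. Among the $s+1$ samples, at most one has a sum strictly smaller than all the others. By symmetry, the last sample does so with probability at most $1/(s+1)$.

\subsection{Phase 2: List the Large Improvements}\label{sec:far}

List all triples $(i,k,j)$ with
\begin{equation}\label{eq:far}
A_{i,k}+R_{k,j}\le U_{i,j}-W-1,
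\end{equation}
and for each of them update $\hat C_{i,j}$ with $A_{i,k}+B_{k,j}$. Since $|B-R|_\infty\le W$, every listed triple is improving.

To produce the list, take each row $i$ and each block $K\times J$, and apply Theorem~\ref{thm:geo} to the points $(A_{i,k},x_k)\in\mathbb R^{d+1}$ for $k\in K$. For $j\in J$, the solutions $k\in K$ of \eqref{eq:far} correspond to the points in the halfspace
\[
\{(a,x): a+x^Ty_j\le U_{i,j}-W-1\}.
\]
There are $O(n^3/\Delta^2)$ structures, each with $O(\Delta)$ points and $O(\Delta)$ queries. A query costs $\tilde O(\Delta^{1-1/\kappa})$, plus $\tilde O(1)$ per listed triple. So this phase takes expected time $\tilde O(n^{3-\delta/\kappa}+n^3/s)$.

These structures also decide whether $\min_k(A_{i,k}+R_{k,j})\le t$, for given $i,j,t$, with $O(n/\Delta)$ emptiness tests. When $W=0$ we have $R=B$, so binary search on $t$ alone computes $C$ in $\tilde O(n^{3-\delta/\kappa})$ time, as Theorem~\ref{thm:main} requires.

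\subsection{Phase 3: Test the Small Improvements}

For each $h\in H$ and $c\in[2W]$, form the pair of vectors
\[
u_i=A_{i,h}-c,\qquad v_j=B_{h,j}.
\]
Apply Lemma~\ref{lem:count} once, to all of these at most $2sW$ pairs. Whenever the count for $(u,v,i,j)$ is positive, update $\hat C_{i,j}$ with $u_i+v_j$. This takes expected time $\tilde O(\sqrt{sW}\,n^{(3+\omega)/2})$. Output $\hat C$.

\begin{proof}[Proof of Theorem~\ref{thm:param}]
The three phases run within the claimed time. Every value stored in $\hat C_{i,j}$ equals $A_{i,k}+B_{k,j}$ for some $k$, so $\hat C_{i,j}\ge C_{i,j}$. Let $c=U_{i,j}-C_{i,j}$, a nonnegative integer.
\begin{itemize}
\item If $c=0$, Phase 1 finds $C_{i,j}$.
\item If $1\le c\le 2W$, then $C_{i,j}=A_{i,h}-c+B_{h,j}$ for a pivot $h$ attaining $U_{i,j}$, so Phase 3 finds it.
\item If $c\ge 2W+1$, then any $k$ attaining $C_{i,j}$ has $A_{i,k}+R_{k,j}\le C_{i,j}+W\le U_{i,j}-W-1$, so Phase 2 finds it.\qedhere
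\end{itemize}
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFJVX25} A. Abboud, N. Fischer, C. Jin, V. Vassilevska Williams, and Z. Xi. All-pairs shortest paths with few weights per node. arXiv:2506.20017, 2025.

\bibitem{AV26} J. Alman and V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

\bibitem{AGM97} N. Alon, Z. Galil, and O. Margalit. On the exponent of the all pairs shortest path problem. \emph{J. Comput. Syst. Sci.}, 54(2), 1997.

\bibitem{EZ26} I. Barouch Essayag and A. L. Zabokritskiy. Faster deterministic all-pairs shortest paths with real edge weights. arXiv:2611.17215, 2026.

\bibitem{BGSV16} K. Bringmann, F. Grandoni, B. Saha, and V. Vassilevska Williams. Truly sub-cubic algorithms for language edit distance and RNA-folding via fast bounded-difference min-plus product. In \emph{FOCS}, 2016.

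\bibitem{Chan10} T. M. Chan. More algorithms for all-pairs shortest paths in weighted graphs. \emph{SIAM J. Comput.}, 39(5), 2010.

\bibitem{CL15} T. M. Chan and M. Lewenstein. Clustered integer 3SUM via additive combinatorics. In \emph{STOC}, 2015.

\bibitem{CT15} T. M. Chan and K. Tsakalidis. Optimal deterministic algorithms for 2-d and 3-d shallow cuttings. In \emph{SoCG}, 2015.

\bibitem{CVX22} T. M. Chan, V. Vassilevska Williams, and Y. Xu. Hardness for triangle problems under even more believable hypotheses: reductions from real APSP, real 3SUM, and OV. In \emph{STOC}, 2022.

\bibitem{CVX23} T. M. Chan, V. Vassilevska Williams, and Y. Xu. Fredman's trick meets dominance product: fine-grained complexity of unweighted APSP, 3SUM counting, and more. In \emph{STOC}, 2023. arXiv:2303.14572.

\bibitem{CDXZ22} S. Chi, R. Duan, T. Xie, and T. Zhang. Faster min-plus product for monotone instances. In \emph{STOC}, 2022. arXiv:2204.04500.

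\bibitem{CS89} K. L. Clarkson and P. W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.}, 4, 1989.

\bibitem{CKM19} A. Cortinovis, D. Kressner, and S. Massei. On maximum volume submatrices and cross approximation for symmetric semidefinite and diagonally dominant matrices. arXiv:1902.02283, 2019.

\bibitem{Fis26} N. Fischer. Universe reduction for APSP: equivalence of three fine-grained hypotheses. arXiv:2603.27736, 2026.

\bibitem{FKP24} N. Fischer, P. Kaliciak, and A. Polak. Deterministic 3SUM-hardness. In \emph{ITCS}, 2024. arXiv:2310.12913.

\bibitem{Fre76} M. L. Fredman. New bounds on the complexity of the shortest path problem. \emph{SIAM J. Comput.}, 5(1), 1976.

\bibitem{GPVX21} Y. Gu, A. Polak, V. Vassilevska Williams, and Y. Xu. Faster monotone min-plus product, range mode, and single source replacement paths. In \emph{ICALP}, 2021. arXiv:2105.02806.

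\bibitem{JPSX26} C. Jin, J. Park, B. Saha, and Y. Xu. Deterministic monotone min-plus product and convolution. arXiv:2605.07150, 2026.

\bibitem{KPS25} S. Kasliwal, A. Polak, and P. Sharma. 3SUM in preprocessed universes: faster and simpler. In \emph{SOSA}, 2025. arXiv:2410.16784.

\bibitem{Mat92} J. Matou\v{s}ek. Reporting points in halfspaces. \emph{Comput. Geom.}, 2(3), 1992.

\bibitem{SY26} B. Saha and C. Ye. Simple, faster $(\min,+)$ matrix multiplication and APSP. arXiv:2610.20297, 2026.

\bibitem{VX20} V. Vassilevska Williams and Y. Xu. Truly subcubic min-plus product for less structured matrices, with applications. In \emph{SODA}, pages 12--29, 2020. arXiv:1910.04911.

\end{thebibliography}

\appendix

\section{Derandomization}\label{app:det}

The algorithm of~\cite{VX20} has a deterministic version, and so does ours. Only the case $1\le W\le n^{3-\omega}$ uses randomness. Keep $s=\lceil(n^{3-\omega}/W)^{1/3}\rceil$, so that $s^2Wn^\omega=O(n^3/s)$. We replace both random choices and achieve time $\tilde O(n^{3-\delta/\kappa}+n^3/s)$.

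\paragraph{The pivots.}
We replace Phases 1 and 2 by a greedy scan like that of~\cite{GPVX21}. The binary search of Section~\ref{sec:far} computes all the integers $T_{i,j}=\lceil\min_k(A_{i,k}+R_{k,j})\rceil$, and $|T-C|_\infty\le W$. Call $k$ \emph{good} for $(i,j)$ if $A_{i,k}+R_{k,j}\le T_{i,j}+2W$. Every $k$ attaining $C_{i,j}$ is good, and every good $k$ has $A_{i,k}+B_{k,j}\le C_{i,j}+4W$.

Start with $H=\emptyset$, with all entries of $\hat C$ infinite, and with all pairs $(i,j)$ \emph{active}. For $k=1,\dots,n$, list the active pairs for which $k$ is good, and update their entries with $A_{i,k}+B_{k,j}$. If more than $n^2/s$ pairs are listed, add $k$ to $H$ and deactivate them. Then $|H|\le s$, and the lists have total length at most $n^3/s+n^2$.

To produce the lists, keep one structure from Theorem~\ref{thm:geo} for each $i$ and each block $K\times J$ with $k\in K$. It stores the points $(T_{i,j},y_j)$ for those $j\in J$ with $(i,j)$ active, and we query it with the halfspace $\{(t,y):A_{i,k}+x_k^Ty\le t+2W\}$. Rebuild all structures, in $\tilde O(n^2)$ time, whenever $K$ changes or $H$ grows. There are $O(n/\Delta+s)$ rebuilds and $O(n^3/\Delta)$ queries, which fit in the time bound.

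A pair that stays active is updated with every good $k$, so $\hat C_{i,j}=C_{i,j}$. Any other pair has $C_{i,j}=A_{i,h}+B_{h,j}-c$ for some $h\in H$ and $0\le c\le4W$. Running Phase 3 with this range of $c$ therefore completes the product.

\paragraph{The modulus.}
The procedure in Lemma~\ref{lem:count} is correct for every modulus, prime or not. Following~\cite{CL15,FKP24,JPSX26}, we build one from smaller primes. Let $Z$ be the multiset of the $O(sWn^3)$ integers
\[
A_{i,k}+B_{k,j}-A_{i,h}-B_{h,j}+c\qquad(i,k,j\in[n],\ h\in H,\ 0\le c\le 4W).
\]
Let $g(m)$ count the elements of $Z$ divisible by $m$, and let $f(m)$ count the nonzero ones among them. Then $f(m)$ is the number of false positives for the modulus $m$. As $g(m)-f(m)$ does not depend on $m$, minimizing $g$ also minimizes $f$.

We can evaluate $g(m)$ in $\tilde O(sn^2)$ time. For each $h$ and $k$, sort the residues of the $n$ numbers $B_{h,j}-B_{k,j}$. For each $i$, as $c$ varies, $A_{i,k}-A_{i,h}+c$ runs through $\lfloor(4W+1)/m\rfloor$ complete sets of residues and one cyclic interval. Each complete set contributes $n$, and binary search gives the contribution of the interval.

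Let $Q=s\lceil\sqrt W\rceil$. Among the primes in $[Q,2Q]$, choose $p_1$ to minimize $g(p_1)$, and then $p_2$ to minimize $g(p_1p_2)$. This takes $\tilde O(Qsn^2)=\tilde O(s^2Wn^2)$ time. Each choice is at least as good as a random prime. Hence $f(p_1)=\tilde O(|Z|/Q)$. The same bound, applied to the quotients $e/p_1$ of the nonzero $e\in Z$ divisible by $p_1$, gives
\[
f(p_1p_2)=\tilde O(f(p_1)/Q)=\tilde O(|Z|/Q^2)=\tilde O(n^3/s).
\]
With the modulus $p_1p_2=O(s^2W)$, Phase 3 takes $\tilde O(s^2Wn^\omega+sWn^2+n^3/s)=\tilde O(n^3/s)$ time.

\section{Finding the Low-Rank Factors}\label{app:factor}

If only $B$ is given, we find $R$ by running $d$ steps of Gaussian elimination with complete pivoting on each block, in $\tilde O(n^2)$ total time. Entrywise error bounds for this procedure are known~\cite{CKM19}. We include a direct proof of the one we need.

\begin{lemma}\label{lem:factor}
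Let $d\ge0$ be a constant. Let $M$ be a rational matrix with $N$ entries such that $|M-X|_\infty\le W$ for some unknown real matrix $X$ of rank at most $d$. In deterministic time $\tilde O(N)$ we can find vectors $x_k,y_j\in\mathbb Q^d$ with $\polylog n$ bits such that $|M_{k,j}-x_k^Ty_j|\le8^dW$ for all $k,j$.
\end{lemma}

\begin{proof}
We use induction on $d$. If $d=0$ or $M=0$, zero vectors suffice. Otherwise let $M_{a,b}$ be an entry of largest absolute value, and put $L=I-Me_be_a^T/M_{a,b}$, where $e_a,e_b$ are standard basis vectors. Left multiplication by $L$ at most doubles $|\cdot|_\infty$, and column $b$ of $LM$ is zero. The difference $M-LM=(Me_b)(e_a^TM)/M_{a,b}$ is an explicit rank-one matrix. So it suffices to show that $LM$ is within $8W$ of a matrix of rank at most $d-1$, and to recurse on $LM$. Each of the $d$ steps increases bit lengths by a constant factor.

If $|M_{a,b}|\le2W$, then $LM$ is within $4W$ of the zero matrix. Otherwise $|X_{a,b}|>W$, and every $j$ satisfies
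\[
|X_{a,j}|\le|M_{a,b}|+W\le|X_{a,b}|+2W\le3|X_{a,b}|.
\]
Thus right multiplication by $S=I-e_be_a^TX/X_{a,b}$ increases $|\cdot|_\infty$ by a factor of at most $4$. The columns of $XS$ lie in the column space of $X$ and vanish in coordinate $a$, while column $b$ of $X$ does not vanish there. Hence $XS$, and so $LXS$, has rank at most $d-1$. Finally, $LM=LMS$ because column $b$ of $LM$ is zero, and therefore
\[
|LM-LXS|_\infty=|L(M-X)S|_\infty\le8W.\qedhere
\]
\end{proof}

\end{document}
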